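\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\udimB}{\overline{\dim}_B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Convergence and exact dimension of interfaces for scale-invariant
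Poisson stick soup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Teixeira and Ungaretti showed that the exploration paths of the scale-invariant
Poisson stick soup are tight below a box-crossing threshold, with subsequential
limits of dimension between $1$ and $2$. We prove that this threshold is the
critical intensity $u_c$ and that the paths converge almost surely at every
intensity $u$. For $u\le u_c$, the Hausdorff dimension, the box dimension and
the inverse of the optimal H\"older exponent of the limit all equal
$2-\chi(u)$, where $\chi(u)\in(0,1)$ is a 2-arm exponent. For $u>u_c$ the limit
is a segment. As $u\to0$ the dimension is $1+16u/\pi+o(u)$.

\vspace{0.5cm}\noindent{\it Keywords:} Continuum percolation; stick soup;
interfaces; arm exponents; Hausdorff dimension
\end{abstract}

\section{Introduction}

Much of the geometry of a planar percolation model is encoded in its
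interfaces. When crossing probabilities stay away from $0$ and $1$ at all
scales, the theory of Aizenman and Burchard~\cite{AB} typically gives tightness
of these curves and H\"older bounds for their subsequential limits. Showing that
the limit is unique and identifying its dimension are harder problems. We solve
them here for a continuum model that is invariant under similarities.

A \textit{stick} $s=(z,R,V)$ is the closed segment with center $z\in\RR^2$,
\textit{radius} (half-length) $R>0$ and direction $V\in(-\pi/2,\pi/2]$. The
\textit{scale-invariant Poisson stick soup} (IPS) of intensity $u>0$ is the
Poisson point process $\xi$ of sticks with intensity measure $u\mu$, where
\[
\mu=\mathrm dz\otimes 2R^{-3}\dd R\otimes\tfrac1\pi\dd V .
\]
Let $\cE_r$ be the union of the sticks of radius at least $r$, let
$\cV_r=\RR^2\setminus\cE_r$, and let $\cE=\bigcup_{r>0}\cE_r$. A path is
\textit{covered} if it lies in some $\cE_r$. \textit{Clusters} are the classes
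of points of $\cE$ joined by covered paths. There is $u_c\in(0,\infty)$ such
that all clusters are bounded for $u<u_c$, while an unbounded cluster exists for
$u>u_c$, see~\cite{NW,TU}.

Teixeira and Ungaretti~\cite{TU} work under the \textit{box-crossing property}.
It says that, for every box, the probability that some curve in the box joins
its left and right sides without crossing a stick lies strictly between $0$ and
$1$ (see \cite[Definition~4.4]{TU} for the meaning of crossing). The supremum
$\bar u$ of the intensities with this property satisfies $0<\bar u\le u_c$, and
equality is left open in~\cite{TU}.

\begin{teo}\label{teo:threshold}
The box-crossing property holds for every $u\in(0,u_c]$. In particular,
$\bar u=u_c$.
\end{teo}

Fix a closed box $\Lambda$ with sides parallel to the axes, and regard its
bottom side as covered and its left side as vacant. The \textit{exploration
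path} $\gamma_r$, called $\gamma_r^0$ in~\cite{TU}, starts from the lower left
corner. It walks around the part of $\cE_r\cap\Lambda$ attached to the bottom,
keeping it on the right, and stops on reaching the top or the right side. Curves
are taken up to reparametrization and compared in the complete metric
$d_{\mathcal S}$ of~\cite{AB}, the infimum of the uniform distance over
increasing parametrizations. We write $\alpha(\gamma)$ for the supremum of the
H\"older exponents of parametrizations of a curve $\gamma$.

The main theorem of~\cite{TU} states that for $u<\bar u$ the family
$\{\gamma_r\}$ is tight, and that its subsequential limits in law are H\"older
curves with dimensions in $(1,2-c(u))$ for some $c(u)>0$. To state our
improvement, let $p(\eps)$ be the probability of the \textit{2-arm event}: the
annulus $\{\eps\le|z|\le1\}$ contains a covered path joining its two boundary
circles, but no covered circuit around the origin.

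\begin{teo}\label{teo:main}
For every $u>0$, almost surely $\gamma_r$ converges in $d_{\mathcal S}$ to a
curve $\gamma$ as $r\to0$.
\begin{enumerate}
\item[(i)] If $u>u_c$, then $\gamma$ is the left side of $\Lambda$, run from
bottom to top.
\item[(ii)] If $u\le u_c$, then $\chi(u):=\lim_{\eps\to0}\log p(\eps)/\log\eps$
exists and belongs to $(0,1)$. Almost surely,
\[
\dimH\gamma=\dim_B\gamma=\alpha(\gamma)^{-1}=2-\chi(u)=:d(u).
\]
Moreover, almost surely, for every $\alpha<1/d(u)$ the curves $\gamma_r$ have
parametrizations on $[0,1]$ whose $\alpha$-H\"older norms are bounded uniformly
in $r>0$.
\end{enumerate}
\end{teo}

Thus the dimension is deterministic and independent of the box, and it drops
from $d(u_c)>1$ to $1$ just above the critical point. At the other end of the
subcritical phase we compute it to first order.

\begin{teo}\label{teo:small}
As $u\to0$ we have $d(u)=1+\dfrac{16}{\pi}\,u+o(u)$.
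\end{teo}

The proof also shows that the covered 1-arm exponent, which is located in
$(0,2]$ in \cite[Lemma~5.4]{TU}, equals $1-16u/\pi+o(u)$.

\subsection{Previous results}

Nacu and Werner~\cite{NW} used the second moment method to express the dimension
of the carpet of a scale-invariant soup through a vacant 1-arm exponent, and
studied it at small intensity. Their arm events are monotone, so they can be
glued with the FKG inequality. For the Brownian loop soup, conformal invariance
identifies the cluster boundaries as SLE-type loops~\cite{SW}. In fractal
percolation, Broman, Camia, Joosten and Meester~\cite{BCJM} proved that the
lowest crossing is a H\"older curve of dimension larger than $1$.

Recently Gao~\cite{Gao} showed that subcritical clusters of the
three-dimensional Brownian loop soup have dimension $3$ minus the 1-arm
exponent. He also proved that several critical intensities of that model agree,
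and that at small intensity the exponent differs from $1$ by the order of the
intensity. That work concerns clusters rather than interfaces, and it rests on
up-to-constants estimates for an increasing event.

Theorem~\ref{teo:threshold} is a short combination of known ideas. One is the
Russo--Seymour--Welsh theorem of K\"ohler-Schindler and Tassion~\cite{KST}. The
other is the finite-size argument by which Chayes, Chayes and Durrett~\cite{CCD}
and Broman and Camia~\cite{BC} obtain crossings at the critical point of fractal
models. The strict inequality $d(u)>1$ comes, as in~\cite{TU}, from the
criterion of Basdevant, Blanc, Curien and Singh~\cite{BBCS}.

\subsection{Discussion and idea of proofs}

\noindent\textbf{Convergence.}
As in~\cite{AB,SW,TU}, the BK inequality shows that only finitely many
macroscopic covered paths can use disjoint sets of sticks. We deduce,
deterministically, that for small $r$ a further decrease of $r$ can neither
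attach a large set to the explored cluster nor seal off a large fjord. Hence
$\gamma_r$ is Cauchy.

\medskip\noindent\textbf{Lack of monotonicity.}
The 2-arm event is not monotone, and the usual route to a second moment bound
goes through separation of arms~\cite{Kesten}. We avoid it by working only at
scales where $p(\eps)\eps^{-\kappa}$ is close to its running maximum. (Selecting
regular scales is a familiar device, see for instance~\cite{ADC}.) This gives a
set of 2-arm points of the right dimension somewhere in the plane. We then show
that, outside a one-dimensional set, every such point lies on the exploration
path of some square once a single stick has been added. A zero--one law at the
starting corner finishes the argument.

\medskip\noindent\textbf{The constant $16/\pi$.}
A unit segment is crossed by sticks of radius in $\mathrm dR$ at rate
$(8u/\pi)R^{-2}\dd R$, and each of them has length $2R$. This suggests that
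length grows at rate $16u/\pi$ per logarithmic unit of scale.
Section~\ref{sec:small} proves matching bounds.

\medskip\noindent\textbf{Open problems.}
We do not know whether $d$ is monotone or continuous on $(0,u_c]$, whether
$p(\eps)\asymp\eps^{\chi}$, or whether every subarc of $\gamma$ has dimension
$d(u)$. The questions in~\cite{TU} about the ellipses model are not addressed.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:crossing} contains the crossing estimates.
Section~\ref{sec:paths} proves convergence and Theorem~\ref{teo:threshold}.
Section~\ref{sec:dimension} completes the proof of Theorem~\ref{teo:main}, and
Section~\ref{sec:small} proves Theorem~\ref{teo:small}.

\section{Some crossing events}\label{sec:crossing}

We write $B(x,a)$ for the closed ball and $D(x;a,b)=\{a\le|z-x|\le b\}$, and we
omit $x$ when it is the origin. The soup of sticks of radius less than $r$ is
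$\xi_{<r}$. For a compact convex set $A$,
\begin{equation}\label{eq:kinematic}
\int \mathbf 1\{(z,R,V)\cap A\ne\varnothing\}\dd z\,\frac{\mathrm dV}{\pi}
=\operatorname{area}(A)+\frac{2R}{\pi}\per(A),
\end{equation}
where the perimeter of a segment is twice its length. In particular
\begin{equation}\label{eq:ball}
\mu(R\ge r,\ s\cap B(a)\neq\varnothing)=\pi a^2r^{-2}+8ar^{-1}.
\end{equation}
A stick can also be described by its radius, its supporting line $\ell$, and the
signed distance $t$ from its center to the point of $\ell$ closest to the
origin. If $\ell$ has direction $V$ and signed distance $h$ from the origin,
then
\begin{equation}\label{eq:lines}
\mu=\tfrac2\pi R^{-3}\dd R\dd t\dd\ell,\qquad \mathrm d\ell=\mathrm dh\dd V,
\end{equation}
and the lines meeting a convex set $A$ have $\mathrm d\ell$-measure $\per(A)$.

We use the Mecke formula and the FKG inequality for Poisson processes~\cite{LP}.
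We also use the BK inequality~\cite{vdB} in the following form: if several
increasing events are each witnessed by finite sets of sticks, the probability
that they have disjoint witnesses is at most the product of their probabilities.
This follows from the case of finite intensity by monotone limits.

After a translation, no side of $\Lambda$ lies on a line of a dyadic grid
$2^{-n}\ZZ^2$. Almost surely the sticks are in general position: none is
vertical or horizontal, their radii are distinct, two sticks meet only at a
point interior to both, and no three share a point. The same applies to their
intersections with the dyadic lines and the sides of $\Lambda$.

\subsection{Percolation on IPS}

\begin{prop}\label{prop:phase}
If $u\le u_c$, then every box has positive probability of containing no covered
path between two prescribed opposite sides. If $u>u_c$, then every box almost
surely contains such a path.
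\end{prop}

\begin{proof}
Let $\theta(u)$ be the probability that $[0,3]\times[0,1]$ has no covered
left-right crossing.

Suppose $\theta(u)>0$. We use \cite[Theorem~1]{KST}: for each $k\ge1$ there is
an increasing homeomorphism $\psi_k$ of $[0,1]$ such that, for every positively
associated bond percolation invariant under the symmetries of $\ZZ^2$, the
probability of crossing $[-kn,kn]\times[-n,n]$ horizontally is at least $\psi_k$
of the probability of crossing $[-n,n]\times[-kn,kn]$ horizontally.

Fix $r$ and an integer $k\ge7$. Declare an edge of $n^{-1}\ZZ^2$ open if it
avoids $\cE_r$. This percolation is symmetric and positively associated. By
planar duality and scaling, the open set $\cV_r$ crosses $[-2,2]\times[-6,6]$
horizontally with probability at least $\theta(u)$. On this event, open edges
cross $[-1,1]\times[-k,k]$ horizontally for all large $n$. Hence $\cV_r$ crosses
$[-k,k]\times[-1,1]$ horizontally with probability at least $\psi_k(\theta(u))$.
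Letting $r\to0$, with at least this probability the last box has no covered
vertical crossing. This gives the first conclusion of the proposition.

By FKG and scaling, with a positive probability that does not depend on $l$, no
covered path joins $[-l,l]^2$ to $\partial[-3l,3l]^2$. So with positive
probability this happens for arbitrarily large $l$, and then all clusters are
bounded. By ergodicity of translations, they are bounded almost surely.

Now suppose $\theta(u)=0$. With positive probability no stick of radius at least
$1$ meets $[0,3]\times[0,1]$, so by independence $\xi_{<1}$ crosses this box
almost surely. Given $\eta>0$, choose $r$ such that the sticks with radius in
$[r,1)$ cross it with probability greater than $1-\eta$. Only a set of sticks of
finite measure is involved, so the same holds at some intensity $u'<u$.

Call an edge $vw$ of $\ZZ^2$ good if these sticks cross the convex hull of the
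squares $2v+[0,1]^2$ and $2w+[0,1]^2$ lengthwise, and cross both squares in the
other direction. The crossings of adjacent good edges are connected. Each edge
is good with probability at least $1-3\eta$, and the range of dependence is an
absolute constant. For small $\eta$, the good edges dominate supercritical
Bernoulli percolation~\cite{LSS}. So at intensity $u'$ there is an unbounded
cluster, and large boxes of any fixed shape are crossed with probability tending
to $1$. By scale invariance every box is crossed almost surely, and in
particular $\theta(u')=0$.

Thus $\{\theta=0\}$ is an open half-line, and it is exactly the set of
intensities with an unbounded cluster. It therefore equals $(u_c,\infty)$.
\end{proof}

\subsection{Small sticks and disjoint crossings}

The zero--one argument in the next proof is also used in~\cite{Gao}.

\begin{lema}\label{lema:small}
There are absolute constants $c,C>0$ such that for $u\le u_c$, $\rho\in(0,1]$
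and $t>0$,
\[
\PP\bigl(\xi_{<\rho}\text{ has a cluster of diameter greater than $t$ that
meets }B(1)\bigr)\le C\rho^{-2}e^{-ct/\rho}.
\]
\end{lema}

\begin{proof}
By monotonicity take $u=u_c$. Consider the event that, for some $\rho$, the soup
$\xi_{<\rho}$ does not join $[-1,1]^2$ to $\partial[-3,3]^2$. It is a tail event
for the radii, and it has positive probability by Proposition~\ref{prop:phase}
and FKG. So it has probability $1$, and the probability that $\xi_{<\rho}$ makes
this connection tends to $0$ with $\rho$.

The translates of the latter event by $\ZZ^2$ have a range of dependence bounded
uniformly in $\rho\le1$. A cluster of large diameter $t$ produces a lattice path
of length at least $ct$ along which they all occur. A Peierls argument gives
exponential decay in $t$ for one small value of $\rho$. Scaling and a union
bound over $C\rho^{-2}$ balls give the statement.
\end{proof}

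For $\eps=2^{-n}$, let $\cQ_\eps$ be the family of $\eps\times3\eps$ and
$3\eps\times\eps$ rectangles with corners in $\eps\ZZ^2$. A \textit{traversal}
of $Q\in\cQ_\eps$ is a path in $Q$ that joins its two long sides. A path of
diameter at least $5\eps$ leaves the $3\eps\times3\eps$ block around its
starting grid square, so it contains a traversal of some $Q\in\cQ_\eps$. Let
$N(Q)$ be the maximal number of covered traversals of $Q$ that use disjoint sets
of sticks.

\begin{lema}\label{lema:finite}
Let $u\le u_c$. Almost surely, $N(Q)\le Cn$ for all large $n$ and all
$Q\in\cQ_{2^{-n}}$ that meet $\Lambda$. Also, almost surely, for every $t>0$ no
bounded set is met by infinitely many covered paths of diameter at least $t$
that use disjoint sets of sticks.
\end{lema}

\begin{proof}
Proposition~\ref{prop:phase}, scaling and BK give $\PP(N(Q)\ge k)\le(1-c)^k$ for
all $Q$. The first claim follows from Borel--Cantelli, and the second from the
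finiteness of every $N(Q)$.
\end{proof}

\section{Exploration paths in IPS}\label{sec:paths}

\subsection{Exploration paths and their properties}

Let $K_r$ be the connected component of the bottom side of $\Lambda$ in the
union of this side with $\cE_r\cap\Lambda$. It is a finite plane graph that
increases as $r$ decreases. Let $T$ be the union of the right and top sides. The
path $\gamma_r$ is the boundary walk of the unbounded face of $K_r$, started
from the lower left corner with $K_r$ on its right and stopped at its first
point $e_r$ in $T$. By planarity, $e_r$ is the point of $K_r\cap T$ that is
closest along $T$ to the upper left corner.

Put $G_r=K_r\cup T$ and let $U_r$ be the unbounded face of $G_r$. Let
$\hat\gamma_r$ be $\gamma_r$ followed by the arc of $T$ from $e_r$ to the upper
left corner. This is the part of the boundary walk of $U_r$ that faces the
inside of $\Lambda$. In particular,
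\begin{equation}\label{eq:face}
\partial U_r\cap\inter\Lambda\ \subset\ \gamma_r\ \subset\ K_r\cap\partial U_r .
\end{equation}

\begin{lema}[Topological properties]\label{lema:top}\leavevmode
\begin{itemize}
\item[\textup{\textbf{P1.}}] For $r'<r$, the walk $\hat\gamma_{r'}$ is obtained
from $\hat\gamma_r$ by replacing finitely many non-overlapping subwalks,
possibly trivial, by \emph{excursions}. An excursion has the same endpoints as
the subwalk it replaces, and otherwise lies in $K_{r'}\setminus G_r$. If the
subwalk is not trivial, the excursion contains an arc $\pi$ such that the
subwalk lies on the boundary of a bounded face $F\subset U_r$ of $G_r\cup\pi$.
\item[\textup{\textbf{P2.}}] For every $r$ and $Q\in\cQ_\eps$, the path
$\gamma_r$ makes at most $2N(Q)+2$ non-overlapping traversals of $Q$.
\end{itemize}
\end{lema}

\begin{proof}
Cutting along $G_r$, view $U_r\cup\{\infty\}$ as a disc whose boundary circle is
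the boundary walk of $U_r$. In this disc, $G_{r'}$ is a finite graph. Each of
its components is attached to the circle, and only to the arc corresponding to
$\hat\gamma_r$. The face $U_{r'}$ is the one that contains $\infty$. Its
boundary walk visits the arcs of the circle that it retains in their cyclic
order, and passes from each to the next through the added graph. These passages
are the excursions. When a passage skips an arc of the circle, it contains a
crosscut $\pi$ of the disc that separates this arc from $\infty$. This proves
\textbf{P1}.

A stick meets the convex set $Q\cap\Lambda$ in a connected set, and so does the
bottom side. Hence at most $N(Q)+1$ components of $K_r\cap Q$ join the long
sides of $Q$. Push $\gamma_r$ slightly to its left, obtaining a simple curve
that avoids $K_r$. Two traversals become disjoint arcs that cut $Q$ into three
regions, and each of the two original traversals lies in the region immediately
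to the right of its arc. If they have the same direction, these regions are
different. So each component of $K_r\cap Q$ carries at most one traversal in
each direction, which gives \textbf{P2}.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:conv}
For every $u>0$, almost surely $\gamma_r$ converges as $r\to0$. For $u>u_c$ the
limit is the left side of $\Lambda$.
\end{prop}

\begin{proof}
First let $u\le u_c$, and work on the event of Lemma~\ref{lema:finite}.

\smallskip\noindent\textbf{Excursions are small.}
Let $\delta_r$ be the supremum of the diameters of paths contained in
$K_{r'}\setminus K_r$ for some $r'<r$. It decreases as $r\downarrow0$. If its
limit were positive, we could find $r_1>r_2>\cdots$ and paths in
$K_{r_{j+1}}\setminus K_{r_j}$ with diameters bounded below. The $j$-th path is
covered by sticks $s$ such that $s\cap\Lambda$ is contained in $K_{r_{j+1}}$ but
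not in $K_{r_j}$. These sets of sticks are disjoint, which contradicts
Lemma~\ref{lema:finite}. So $\delta_r\to0$.

\smallskip\noindent\textbf{Replaced subwalks are small.}
Let $\delta'_r$ be the supremum of the diameters of the subwalks replaced in
\textbf{P1}, over all pairs of levels at most $r$. Suppose that
$\delta'_r>5\eps$ for all $r$, with $\eps$ dyadic. Then there are levels
$r_1>r_1'>r_2>r_2'>\cdots$ with $\delta_{r_1}<\eps$, graphs
$H_j=G_{r_j}\cup\pi_j\subset G_{r_j'}$, and bounded faces $F_j\subset U_{r_j}$
of $H_j$ with diameter greater than $5\eps$. Each $F_j$ contains a simple
polygonal traversal $\beta_j$ of a rectangle of $\cQ_\eps$ that meets $\Lambda$.
Passing to a subsequence, this is always the same rectangle $Q$.

If $i<j$, then $\beta_j\subset U_{r_j}$ lies in the unbounded face of $H_i$,
while $\beta_i$ lies in a bounded face. So these paths are disjoint and, by
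planar duality, $H_i$ contains a traversal of $Q$ in the region between them.
This traversal has diameter greater than $\delta_{r_1}$, so it meets $G_{r_1}$.
On the other hand, every $\beta_j$ avoids $G_{r_1}$. Ordering
$\beta_1,\dots,\beta_n$ along $Q$, we find that $G_{r_1}\cap Q$ has at least
$n-1$ components, for every $n$. This is impossible for a finite union of
segments. So $\delta'_r\to0$.

\smallskip\noindent\textbf{The Cauchy property.}
Let $r'<r$. Run $\gamma_r$ and $\gamma_{r'}$ together on their common parts, and
run each excursion together with the subwalk it replaces. If $e_{r'}\ne e_r$,
then $\gamma_{r'}$ ends with an excursion. The subwalk replaced by it contains
the remaining part of $\gamma_r$, and we run these two together. This shows
$d_{\mathcal S}(\gamma_r,\gamma_{r'})\le\delta_r+\delta_r'$, and convergence
follows from completeness.

\smallskip
Now let $u>u_c$. Take coordinates with $\Lambda=[0,a]\times[0,b]$ and let
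$\eps=b/n<a$. By Proposition~\ref{prop:phase}, for small $r$ the set $\cE_r$
contains a vertical crossing of $[0,\eps]\times[0,b]$ and horizontal crossings
of all the squares $[0,\eps]\times[(j-1)\eps,j\eps]$, $1\le j\le n$. These form
a comb in $K_r$. The path $\gamma_r$ stays to the left of the vertical crossing
and visits the left ends of the teeth in order. Between two such visits it stays
between the corresponding teeth. So its distance from the left side is at most
$3\eps$.
\end{proof}

\subsection{From box dimension to H\"older bounds}

Let $\Gamma=\bigcup_{r>0}\gamma_r$, so that $\gamma\subset\overline\Gamma$. The
passage from tortuosity to H\"older continuity below is that of~\cite{AB}.

\begin{prop}\label{prop:holder}
Let $u\le u_c$. Almost surely, for every $\alpha<1/\udimB\Gamma$, the curves
$\gamma_r$ and $\gamma$ have parametrizations with uniformly bounded
$\alpha$-H\"older norms.
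\end{prop}

\begin{proof}
Cut $\gamma_r$ into $M_n$ consecutive pieces of diameter $5\cdot2^{-n}$, except
that the last may be smaller. Every piece but the last contains a traversal of a
rectangle of $\cQ_{2^{-n}}$ that meets $\Gamma$. By \textbf{P2} and
Lemma~\ref{lema:finite}, for every $\zeta>\udimB\Gamma$ we have
$M_n\le C_\xi\,2^{n\zeta}$, with $C_\xi$ independent of $n$ and $r$.

Start from any parametrization. Let $m_n$ be a probability measure on $[0,1]$
with positive density that gives mass $1/M_n$ to the time interval of each
piece. Reparametrize by the distribution function of
$6\pi^{-2}\sum_{n\ge1}n^{-2}m_n$. Between two points at distance greater than
$10\cdot2^{-n}$ the path runs through a whole piece, which now takes time at
least $c/(n^2M_n)$. This gives a H\"older bound for every $\alpha<1/\zeta$,
uniformly in $r$. It passes to $\gamma$ by the Arzel\`a--Ascoli theorem.
\end{proof}

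\begin{proof}[Proof of Theorem~\ref{teo:threshold}]
Let $u\le u_c$. With positive probability $\Lambda$ has no covered vertical
crossing, and then every $\gamma_r$ ends on the right side. The part of
$\gamma_r$ after its last visit to the left side crosses no stick of radius at
least $r$, see \cite[Section~4.3]{TU}. By Proposition~\ref{prop:holder} these
parts converge along a subsequence. The limit joins the left and right sides,
and it crosses no stick because the property of not crossing a given segment is
closed \cite[Proposition~4.7]{TU}. The probability of such a curve is less than
$1$, since one stick can cross $\Lambda$ from top to bottom. Together with
$\bar u\le u_c$, this proves the theorem.
\end{proof}

\section{Dimension of exploration paths}\label{sec:dimension}

Throughout this section $u\le u_c$.

\subsection{2-Arm events for IPS}

Let $A_r(x;a,b)$ be the event that $\cE_r\cap D(x;a,b)$ contains a path joining
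the two boundary circles, but no circuit around $x$. Put
\[
A(x;a,b)=\{A_r(x;a,b)\text{ holds for all small }r\},\qquad
A^*(x;a,b)=\bigcup_{r>0}A_r(x;a,b).
\]
For $a\ge b$ these events are taken to be certain. They depend only on the
sticks that meet the annulus, and each implies the corresponding event for any
concentric subannulus. We have $p(\eps)=\PP(A(0;\eps,1))$. To treat all levels
$r$ at once, we work with $p^*(\eps)=\PP(A^*(0;\eps,1))\ge p(\eps)$ and define
\[
\chi=\liminf_{\eps\to0}\frac{\log p^*(\eps)}{\log\eps}.
\]
We will see at the end of the section that this is the exponent in
Theorem~\ref{teo:main}.

\begin{lema}\label{lema:hit}
Let $a<b$ and $B(x,b)\subset\inter\Lambda$. If $\gamma_r$ meets $\inter B(x,a)$,
then $A_r(x;a,b)$ occurs. If $\gamma$ meets $\inter B(x,a)$, then $A(x;a,b)$
occurs.
\end{lema}

\begin{proof}
The path $\gamma_r$ itself crosses the annulus. A circuit in
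$\cE_r\cap D(x;a,b)$ would meet this crossing and so lie in $K_r$. It would then
separate $\inter B(x,a)$ from $U_r$, contrary to~\eqref{eq:face}. The second
claim follows from the first by convergence.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\chi<1$, and $\udimB\Gamma\le2-\chi$ almost surely.
\end{prop}

\begin{proof}
Let $\chi'<\min(\chi,1)$. For each $j\ge1$, there are at most $C/\eps$ grid
squares of side $\eps$ that meet $\Lambda$ and whose distance from
$\partial\Lambda$ is in $[(j-1)\eps,j\eps)$. By Lemma~\ref{lema:hit}, each meets
$\Gamma$ with probability at most $p^*(C/j)\le Cj^{-\chi'}$. Summing over
$j\le C/\eps$, the expected number of squares that meet $\Gamma$ is at most
$C\eps^{\chi'-2}$. Markov's inequality and Borel--Cantelli along dyadic scales
give $\udimB\Gamma\le2-\min(\chi,1)$.

It remains to show that $\dimH\gamma>1$ with positive probability. We use
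\cite[Theorem~3.2]{BBCS}, which applies to a random closed subset $\mathcal F$
of a square. Suppose that, for some $q<1$ and $C$, the set $\mathcal F$ meets
all of the balls $B(x_i,r_i)$, $i\le n$, with probability at most $Cq^n$
whenever the $x_i$ are in the square and the balls $B(x_i,2r_i)$ are disjoint.
Then almost surely every connected closed subset of $\mathcal F$ with more than
one point has Hausdorff dimension greater than $1$.

Take $\mathcal F=\gamma\cap S$, where $S\subset\Lambda$ is a rational square
with $\dist(S,\partial\Lambda)>\diam S$. For $n\ge2$, disjointness forces
$B(x_i,2r_i)\subset\inter\Lambda$. The sticks contained in
$\inter D(x_i;r_i,2r_i)$ form a circuit around $x_i$ with a fixed positive
probability, independently for different $i$. By Lemma~\ref{lema:hit} such a
circuit keeps $\gamma$ out of $B(x_i,r_i)$. So the hypothesis holds, and
$\dimH\gamma>1$ almost surely on the event that $\gamma$ meets $\inter\Lambda$.

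With positive probability the lower half of $\Lambda$ has no covered vertical
crossing. On this event, fix a point $z\in\inter\Lambda$ on a stick that crosses
the bottom side. For small $r$, the highest point of $K_r$ on the vertical line
through $z$ belongs to $\gamma_r$ by~\eqref{eq:face}. It lies between $z$ and
the middle height of $\Lambda$. Hence $\gamma$ meets $\inter\Lambda$.
\end{proof}

\subsection{Second moment at regular scales}

Fix $\kappa\in(\chi,1)$ and let $\kappa'=\max(0,2\chi-\kappa)$. Then
$p^*(t)\le Ct^{\kappa'}$ for all $t>0$. Call $\eps\in(0,1]$ \textit{regular} if
\begin{equation}\label{eq:regular}
p^*(t\eps)\le2t^{\kappa}p^*(\eps)\qquad\text{for all }t\ge1 .
\end{equation}
There are regular scales $\eps_n\to0$. Indeed, $p^*(t)t^{-\kappa}$ is unbounded
as $t\to0$, so it suffices to choose $\eps_n\ge1/n$ at which this function is at
least half of its supremum over $[1/n,\infty)$.

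\begin{lema}\label{lema:two}
There is $C$ such that, for every regular $\eps$ and all $0<|x-y|\le1$,
\[
\PP\bigl(A^*(x;\eps,1)\cap A^*(y;\eps,1)\bigr)
\le C\,p^*(\eps)^2\,|x-y|^{\kappa'-2\kappa}.
\]
\end{lema}

\begin{proof}
Let $\delta=|x-y|$. Taking $t=1/\eps$ in~\eqref{eq:regular} gives
$p^*(\eps)\le2p^*(\eps)^2\eps^{-\kappa}$, which settles the case $\delta<\eps$.
Assume $\delta\ge\eps$. Let $W$ be the set of sticks of radius at least
$\delta/4$ that meet $B(x,2\delta)$. Its measure is an absolute constant. With
minima and maxima over $s\in\xi\cap W$, and $\max\varnothing=0$, set
\[
a_x=\tfrac\delta4\wedge\tfrac12\min\dist(x,s),\qquad
a_y=\tfrac\delta4\wedge\tfrac12\min\dist(y,s),\qquad
b=3\delta+2\max R(s).
\]
The event in the statement implies the three events $A^*(x;\eps,a_x)$,
$A^*(y;\eps,a_y)$ and $A^*(x;b,1)$. No stick of $\xi\cap W$ meets any of the
three annuli, and no stick outside $W$ meets two of them. So, given $\xi\cap W$,
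the three events are independent and determined by $\xi\setminus W$. The law of
$\xi\setminus W$ is that of $\xi$ conditioned on $\xi\cap W=\varnothing$, and it
has density at most $e^{u\mu(W)}$ with respect to the law of $\xi$.
Using~\eqref{eq:regular}, the probability is therefore at most
\[
C\,\EE\bigl[p^*(\eps/a_x)\,p^*(\eps/a_y)\,p^*(b)\bigr]
\le C\,p^*(\eps)^2\,\delta^{\kappa'-2\kappa}\;
\EE\Bigl[\Bigl(\frac{\delta}{a_x}\cdot\frac{\delta}{a_y}\cdot
\frac b\delta\Bigr)^{\kappa}\Bigr].
\]
The last expectation does not depend on $x$ and $y$. Take $x=0$ and $y=(1,0)$,
and define
\[
w(s)=\Bigl(1+\frac1{\dist(x,s)}\Bigr)\Bigl(1+\frac1{\dist(y,s)}\Bigr)(1+R).
\]
The expectation is at most
$C\,\EE\prod_{s\in\xi\cap W}w(s)^\kappa
=C\exp\bigl(u\int_W(w^\kappa-1)\dd\mu\bigr)$. By~\eqref{eq:lines},
\[
\int_Ww^\kappa\dd\mu\le C\int_{1/4}^\infty\frac{(1+R)^{1+\kappa}}{R^3}\dd R
\int_{-\pi/2}^{\pi/2}\int_{-2}^{2}
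\frac{\mathrm dh\dd V}{|h|^{\kappa}\,|h-\sin V|^{\kappa}} .
\]
One of $|h|$ and $|h-\sin V|$ is at least $|\sin V|/2$, so the integral in $h$
is at most $C|\sin V|^{-\kappa}$. All the integrals converge because $\kappa<1$.
\end{proof}

Let $X$ be the set of points $x=\lim x_k$, where $A^*(x_k;t_k,1)$ holds for some
$t_k\to0$.

\begin{prop}\label{prop:X}
For every $\zeta<2-\chi$, we have $\dimH X\ge\zeta$ with positive probability.
\end{prop}

\begin{proof}
We may assume $\zeta>0$. Choose $\kappa$ so close to $\chi$ that
$\zeta<2+\kappa'-2\kappa$. For regular scales $\eps_n\to0$, consider the
measures
\[
\nu_n(\mathrm dx)=p^*(\eps_n)^{-1}\mathbf 1_{A^*(x;\eps_n,1)}\dd x
\qquad\text{on }[0,\tfrac12]^2 .
\]
Their mean mass is $1/4$. By Lemma~\ref{lema:two}, their energies
$\iint|x-y|^{-\zeta}\dd\nu_n\dd\nu_n$ have bounded expectation, and each energy
dominates the squared mass. By the Paley--Zygmund and Markov inequalities, there
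are $c,C>0$ such that, with probability at least $c$, the measure $\nu_n$ has
mass at least $c$ and energy at most $C$. With probability at least $c$ this
holds for infinitely many $n$. A weak limit along these $n$ is a non-zero
measure of finite $\zeta$-energy supported on $X$. The energy method gives the
claim.
\end{proof}

Every $x\in X\setminus\cE$ has two arms in the following sense:
\begin{itemize}
\item[(a)] covered paths of diameter at least $1/2$ come arbitrarily close to
$x$;
\item[(b)] for every $r>0$, a path in $\cV_r$ joins $x$ to $\partial B(x,1/2)$.
\end{itemize}
Property (a) is clear. For (b), choose $r_k$ such that $A_{r_k}(x_k;t_k,1)$
holds. Since $x$ lies in none of the closed sets $\cE_r$, we have $r_k\to0$. If
(b) failed for some $r$, then $\cE_r\cap B(x,1/2)$ would contain a circuit
around $x$. For large $k$, this would be a circuit around $x_k$ in
$\cE_{r_k}\cap D(x_k;t_k,1)$, a contradiction.

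\subsection{From 2-arm points to the exploration path}

For a square $S$ with sides parallel to the axes, let $Y(S)=Y(S;\xi)$ be the set
of $x\in\inter S$ such that:
\begin{itemize}
\item covered paths in $S$ join the bottom side of $S$ to points arbitrarily
close to $x$;
\item for every $r$, a path in $\cV_r$ joins $x$ to a point of the left side of
$S$ other than a corner, and lies in $\inter S$ except for that point.
\end{itemize}
Define $Y'(S)$ in the same way with the right side in place of the left. These
sets are jointly Borel in $(x,\xi)$, so their dimensions are measurable for the
completed $\sigma$-algebra.

\begin{lema}\label{lema:01}
There is a constant $\Delta$ such that, for every square $S$, almost surely
$\dimH Y(S)=\dimH Y'(S)=\Delta$. Moreover, $\dimH\gamma\ge\Delta$ almost surely.
\end{lema}

\begin{proof}
The set $Y([0,L]^2)$ increases with $L$, and by scaling the law of its dimension
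does not depend on $L$. So this dimension is almost surely the same for all $L$.
It is therefore independent of the sticks that avoid $[0,L]^2$, for every $L>0$.
Since no stick contains the origin, it is independent of $\xi$, and hence
constant. Symmetry gives the first claim.

Let $S\subset\Lambda$ have the same lower left corner as $\Lambda$, and let
$x\in Y(S)$. Then $x\in U_r$ for every $r$, and $\dist(x,K_r)\to0$. For small
$r$, a point of $G_r$ nearest to $x$ belongs to $\partial U_r\cap\inter\Lambda$,
and so to $\gamma_r$ by~\eqref{eq:face}. Thus $Y(S)\subset\gamma$.
\end{proof}

\begin{prop}\label{prop:transfer}
We have $\Delta\ge2-\chi$.
\end{prop}

\begin{proof}
By the Mecke formula, for $\mu$-almost every stick $\sigma$ the sets
$Y(S;\xi+\delta_\sigma)$ and $Y'(S;\xi+\delta_\sigma)$ almost surely have
dimension $\Delta$, for all rational squares $S$. Fix a countable dense set
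$\Sigma$ of such sticks. By Lemma~\ref{lema:small}, all clusters of the soups
$\xi_{<1/n}$ are bounded. Let $\mathcal L$ be the union of the vertical lines
through the leftmost and rightmost points of their closures. We will show that
almost surely
\begin{equation}\label{eq:cover}
X\subset\cE\cup\mathcal L\cup\bigcup_{S\text{ rational}}\ \bigcup_{\sigma\in\Sigma}
\bigl(Y(S;\xi+\delta_\sigma)\cup Y'(S;\xi+\delta_\sigma)\bigr).
\end{equation}
Since $\cE\cup\mathcal L$ is a countable union of segments and lines, this gives
$\dimH X\le\max(1,\Delta)$. Proposition~\ref{prop:X} and $\chi<1$ then complete
the proof.

First note that almost surely every vertical segment of positive length meets
the interior of a stick. To see this, cut a rational box into vertical strips of
width $\rho$. The number of sticks with radius in $[2\rho,3\rho]$ that cross a
given strip inside the box is Poisson with mean at least $c/\rho$. By a union
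bound, all the strips are crossed with probability tending to $1$ as $\rho\to0$.

Now fix $x=(x_1,x_2)\in X\setminus(\cE\cup\mathcal L)$. There are $h\in(0,1/4)$
and two sticks that cross the strip $\{|z_1-x_1|\le h\}$, one above $x$ and one
below, and that cut from it a quadrilateral contained in $B(x,1/4)$.

\smallskip\noindent\textbf{The covered arm.}
The point $x$ is at positive distance from $\cE_1$. By (a), paths covered by
$\xi_{<1}$, with diameters bounded below, come arbitrarily close to $x$. By
Lemma~\ref{lema:finite} they belong to finitely many clusters of $\xi_{<1}$, so
one such cluster $\cC_1$ has $x$ in its closure. Repeating the argument with
paths in $\cC_1$, and so on, we obtain clusters $\cC_n$ of $\xi_{<1/n}$ with
$\cC_{n+1}\subset\cC_n$ and $x\in\overline{\cC_n}$. Lemma~\ref{lema:small} and
Borel--Cantelli give $\diam\cC_n\to0$.

Choose $n$ with $\diam\cC_n<h$. As $x\notin\mathcal L$, there is $m>n$ such that
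the projection of $\overline{\cC_m}$ to the horizontal axis lies in the interior
of the projection of $\cC_n$. Take a finite connected union $F$ of sticks of
$\cC_n$ that includes a stick of $\cC_m$, and whose projection $[a_0,b_0]$
contains that of $\overline{\cC_m}$ in its interior. Sticks are not vertical and
meet only at interior points. So we can choose rationals $a_0<a<b<b_0$ such that
the strip $\{a<z_1<b\}$ contains $\overline{\cC_m}$ and all the points where two
sticks of $F$ meet. Then $\cC_m\cup(F\cap\{z_1>a\})$ is connected by covered
paths, accumulates at $x$, and reaches $\{z_1>b\}$. The mirror statement holds
for $\cC_m\cup(F\cap\{z_1<b\})$.

\smallskip\noindent\textbf{The vacant arm.}
For small $r$, the path given by (b) avoids the two sticks found above. So it
leaves $\{a<z_1<b\}$ before it leaves $B(x,1/4)$, and we stop it at that time.
Since $\cV_r$ is monotone in $r$, either there is such a path ending on
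$\{z_1=a\}$ for every $r$, or there is one ending on $\{z_1=b\}$ for every $r$.

In the first case, let $S$ be a rational square whose left side lies on
$\{z_1=a\}$ and whose interior contains $B(x,1/2)\cap\{z_1>a\}$. Choose a nearly
vertical $\sigma\in\Sigma$, contained in $\{z_1>b\}$, that crosses both $F$ and
the bottom side of $S$. It joins the covered arm to the bottom side and avoids
the vacant paths. Hence $x\in Y(S;\xi+\delta_\sigma)$. The second case gives
$x\in Y'(S;\xi+\delta_\sigma)$ in the same way. This proves~\eqref{eq:cover}.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:main}}

Convergence and (i) are Proposition~\ref{prop:conv}. Let $u\le u_c$.
Propositions~\ref{prop:holder} and~\ref{prop:upper} give the uniform H\"older
bounds for $\alpha<1/(2-\chi)$. Together with Lemma~\ref{lema:01} and
Proposition~\ref{prop:transfer}, they yield almost surely
\[
2-\chi\le\dimH\gamma\le\underline{\dim}_B\gamma\le\udimB\gamma
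\le\alpha(\gamma)^{-1}\le2-\chi .
\]

It remains to identify $\chi$. Since $p\le p^*$, we have
$\liminf\log p(\eps)/\log\eps\ge\chi$. Suppose that $p(t_k)\le t_k^{\chi'}$ for
some $\chi'\in(\chi,1)$ and $t_k\to0$. For $b>0$, cover the points of $\Lambda$
at distance greater than $b$ from $\partial\Lambda$ by $Ct_k^{-2}$ open balls of
radius $bt_k$ centered at such points. By Lemma~\ref{lema:hit}, the expected
number of these balls that meet $\gamma$ is at most $Ct_k^{\chi'-2}$. Fatou's
lemma gives $\dimH(\gamma\cap\inter\Lambda)\le2-\chi'$, and so
$\dimH\gamma\le2-\chi'$, a contradiction. Hence $\log p(\eps)/\log\eps\to\chi$.

Finally, the sticks contained in $\inter D(2^{-j},2^{1-j})$ form a circuit
around the origin with a fixed positive probability, independently for different
$j$. So $p(2^{-n})\le(1-c)^n$ and $\chi>0$. \qed

\section{Small intensities}\label{sec:small}

Put $\lambda=16u/\pi$. Theorem~\ref{teo:small} is the statement
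$\chi=1-\lambda+o(u)$. In this section $o(1)$ and $o(u)$ refer to $u\to0$, and
$o_L(1)$ refers to $L\to\infty$ with $u$ fixed.

\subsection{Upper bound on the dimension}

\begin{prop}\label{prop:onearm}
There is $\lambda'=(1+o(1))\lambda$ such that, for small $u$, a covered path
joins $B(1)$ to $\partial B(L)$ with probability at most
$L^{-1+\lambda'+o_L(1)}$. In particular, $\chi\ge1-\lambda'$.
\end{prop}

\begin{proof}
Write $E\leftrightarrow_R E'$ if the sets $E$ and $E'$ meet or are joined by a
finite chain of sticks of $\xi_{<R}$. For $s=(z,R,V)$, and a fixed stick $s'$ of
radius $R'\le R$, define
\[
g(R)=\int\PP\bigl(s\leftrightarrow_RB(1)\bigr)\dd z\,\frac{\mathrm dV}\pi,
\qquad
k(R,R')=\int\PP\bigl(s\leftrightarrow_{R'}s'\bigr)\dd z\,\frac{\mathrm dV}\pi .
\]
The second quantity does not depend on the position of $s'$. We claim that
\begin{equation}\label{eq:kernel}
k(R,R')\le\bigl(\tfrac8\pi+o(1)\bigr)RR',\qquad\text{uniformly in }R\ge R'.
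\end{equation}
By scaling take $R'=1$, with $s'$ centered at the origin. Let $Z$ be the
supremum of the distances from $s'$ reached by the clusters of $\xi_{<1}$ that
meet it. If $s\leftrightarrow_1s'$, then $s$ meets the closed $Z$-neighborhood
of $s'$. So~\eqref{eq:kinematic} gives
\[
k(R,1)\le\EE\bigl[4Z+\pi Z^2+\tfrac{2R}\pi(4+2\pi Z)\bigr]
\le R\bigl(\tfrac8\pi+\EE[8Z+\pi Z^2]\bigr).
\]
By Lemma~\ref{lema:small}, $Z$ has exponential tails uniformly in $u\le u_c$. By
the same lemma and~\eqref{eq:ball}, for fixed $t$ and any $\rho\le1$ we have
$\PP(Z>t)\le C_t\,u\rho^{-2}+C\rho^{-2}e^{-ct/\rho}$. Hence $Z\to0$ in
probability as $u\to0$, and~\eqref{eq:kernel} follows.

Let $R\ge1$ and suppose $s\leftrightarrow_RB(1)$. If $s\leftrightarrow_1B(1)$
fails, take a connecting chain without repeated sticks and let $s'$ be its
largest stick, of radius $R'\in[1,R)$. Then $s\leftrightarrow_{R'}s'$ and
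$s'\leftrightarrow_{R'}B(1)$ occur disjointly. The event
$s\leftrightarrow_1B(1)$ contributes at most $CR$ to $g(R)$, by
Lemma~\ref{lema:small} and~\eqref{eq:kinematic}. The Mecke formula, BK
and~\eqref{eq:kernel} therefore give
\[
g(R)\le CR+2u\int_1^Rk(R,R')\,g(R')\,\frac{\mathrm dR'}{R'^3}
\le CR+\lambda'R\int_1^Rg(R')\,\frac{\mathrm dR'}{R'^2},
\]
with $\lambda'=(1+o(1))\lambda$. The function $g$ is locally bounded, since
$g(R)\le CR^2$ by Lemma~\ref{lema:small} and scaling. Gronwall's inequality for
$g(R)/R$ yields $g(R)\le CR^{1+\lambda'}$.

Finally, consider a chain from $B(1)$ to $\partial B(L)$ and let $l=L/\log^2L$.
Either all its sticks have radius less than $l$, or its largest stick $s$ has
radius $R\ge l$ and $s\leftrightarrow_RB(1)$. By Lemma~\ref{lema:small} and the
Mecke formula, the probability is at most
\[
Ce^{-c\log^2L}+2u\int_l^\infty g(R)R^{-3}\dd R\le L^{-1+\lambda'+o_L(1)}.
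\qedhere
\]
\end{proof}

\subsection{Lower bound on the dimension}

We produce the 2-arm event from a chain of rapidly growing sticks, while the
rest of the soup is prevented from closing a circuit. Fix $H>3$. Call a stick
\textit{long} if $R\ge H\dist(0,s)$. For $t>0$, define two decreasing events.
\begin{itemize}
\item $\cG_t$: no long stick meets $D(t,2t)$, and each cluster that meets
$D(t,2t)$ is contained in $D(t/(10H),10Ht)$ and in an open half-plane whose
boundary passes through the origin.
\item $\cG_t'$: each cluster that meets $D(t,2t)$ has diameter at most
$t/(10H)$.
\end{itemize}

\begin{lema}\label{lema:good}
For fixed $H$, we have $\PP(\cG_t)\ge1-C u\,H^{-1}\log H-o(u)$, with $C$
absolute, and $\PP(\cG_t')=1-o(1)$.
\end{lema}

\begin{proof}
By scaling take $t=1$. A long stick that meets $D(1/2,3)$ has $R\ge1/6$ and lies
within distance $\min(3,R/H)$ of the origin. By~\eqref{eq:kinematic}, such
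sticks have measure at most
\[
C\int_{1/6}^\infty\min(3,R/H)\,R^{-2}\dd R\le CH^{-1}\log H .
\]
Let $\rho=u^{1/5}$, and call a stick big if its radius is at least $\rho$.
By~\eqref{eq:ball}, the ball $B(20H)$ meets a big stick with probability
$O(u^{3/5})$, and it meets two of them with probability $O(u^{6/5})$. By
Lemma~\ref{lema:small}, outside an event of probability $o(u)$ all clusters of
$\xi_{<\rho}$ that meet this ball have diameter at most $\sqrt\rho$. This
already gives the claim about $\cG_1'$.

Suppose that this diameter bound holds, that at most one big stick meets
$B(20H)$, and that no long stick meets $D(1/2,3)$. Consider a cluster that meets
$D(1,2)$. Either its diameter is at most $\sqrt\rho$, or it contains a big stick
$s$ within distance $\sqrt\rho$ of $D(1,2)$. In the second case $s$ is not long,
so $s\subset D(1/(4H+2),6H+3)$. The clusters of $\xi_{<\rho}$ attached to $s$
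then reach no other big stick, and the whole cluster lies in the
$\sqrt\rho$-neighborhood of $s$. For small $u$, in both cases the cluster lies
in a compact convex subset of $D(1/(10H),10H)$. Hence $\cG_1$ occurs.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\chi\le1-\lambda+o(u)$.
\end{prop}

\begin{proof}
Let $L$ be a large power of $2$, and put
\[
M=20H,\qquad \lambda_H=(1-3/H)\lambda,\qquad k=\lfloor\lambda_H\log L\rfloor .
\]
For sticks $s_j$, write $R_j$ and $t_j$ for the coordinates
in~\eqref{eq:lines}, and $h_j$ for the distance from the origin to the
supporting line. Put $R_0=1$. A \textit{skeleton} is a sequence
$\mathbf s=(s_1,\dots,s_{k+1})$ such that:
\begin{itemize}
\item $R_j\ge MR_{j-1}$ for $1\le j\le k$, $R_k\le L/M$, and $R_{k+1}\ge L$;
\item $|t_j|\le(1-1/H)R_j$ for all $j$, and $0<h_1\le1$;
\item for $1\le j\le k$, the line of $s_{j+1}$ meets $s_j$, and
$h_{j+1}\ge R_j/H$.
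\end{itemize}

\smallskip\noindent\textbf{Measure of the skeletons.}
Given $s_j$, the admissible lines for $s_{j+1}$ have measure at least
$(4-2\pi/H)R_j$. By~\eqref{eq:lines}, the admissible sticks $s_{j+1}$ with
radius in $\mathrm dR$ have $u\mu$-measure at least
\[
\tfrac{2u}\pi R^{-3}\cdot2(1-1/H)R\cdot(4-2\pi/H)R_j\dd R
\ \ge\ \lambda_HR_jR^{-2}\dd R .
\]
The same bound holds for $s_1$. The product of these bounds telescopes, so the
$(u\mu)^{k+1}$-measure of the set of skeletons is at least
\begin{equation}\label{eq:mass}
\frac{\lambda_H^{k+1}}{L}\cdot\frac{\bigl(\log L-(k+1)\log M\bigr)^k}{k!}
=L^{-1+\lambda_H+\lambda_H\log(1-\lambda_H\log M)+o_L(1)},
\end{equation}
by Stirling's formula. For fixed $H$, the third term in the exponent is
$O(u^2)$.

\smallskip\noindent\textbf{Geometry of a skeleton.}
Each $s_j$ contains the segment of its line within distance $R_j/H$ of the point
closest to the origin. By induction, $\dist(0,s_j)=h_j\le3R_{j-1}$ and
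$s_j\subset B(3R_j)$. It follows that every $s_j$ is long and meets $D(1,L)$,
and that $s_{j+1}$ meets $s_j$ at a point $w_j\in B(3R_j)$. Sticks that are not
consecutive are disjoint, because $h_j\ge R_{j-1}/H\ge20R_{j-2}$. So
$\cT=\bigcup_js_j$ is a tree that avoids the origin and joins $B(1)$ to
$\partial B(L)$. Fix a continuous branch $\arg_{\cT}$ of the argument on it.

On a single stick, $\arg_{\cT}$ varies by less than $\pi$. Since
$h_{j+1}/|w_j|\ge1/(3H)$, its values on $s_{j+1}$ differ from $\arg_{\cT}w_j$ by
at most
\[
\tfrac\pi2+\arccos\tfrac1{3H}\le\pi-\tfrac1{3H}.
\]
So on $s_j\cup s_{j+1}$ it varies by at most $2\pi-1/(3H)$.

\smallskip\noindent\textbf{No circuit.}
Let $\cG(\mathbf s)$ be the event that $\xi$ satisfies $\cG_t$ for all dyadic
$t\in[1,L)$, and also $\cG_t'$ for those $t$ that belong to
$[R_i/(10H^2),30HR_i]$ for some $1\le i\le k$. The number of the latter scales
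is at most $C_Hk$. By FKG and Lemma~\ref{lema:good}, uniformly in $\mathbf s$,
\begin{equation}\label{eq:good}
\PP(\cG(\mathbf s))\ge L^{-CuH^{-1}\log H-o(u)} .
\end{equation}
On $\cG(\mathbf s)$, let $\cC$ be a cluster of $\xi$ that meets $D(t,2t)$ for a
dyadic $t\in[1,L)$. It carries a continuous branch of the argument that varies
by less than $\pi$.

Suppose that $\cC$ meets $s_i$ and $s_j$ with $i<j$. By $\cG_t$, we have
$t/(10H)\le3R_i$ and $10Ht\ge h_j\ge R_i/H$. So $\cG_t'$ is one of the imposed
events. Then $\cC\subset D(t/2,3t)$, which gives $R_{j-1}/H\le3t\le18R_i$ and
forces $j=i+1$. Moreover, the argument varies on $\cC$ by at most
$2\arcsin(1/(10H))<1/(3H)$.

Thus, whether $\cC$ meets one stick of the skeleton or two, the difference of
the two branches varies by less than $2\pi$ on $\cC\cap\cT$. It takes values in
$2\pi\ZZ$, so it is constant, and we may choose the branch on $\cC$ to agree
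with $\arg_{\cT}$. Distinct clusters are disjoint. Hence the argument has a
continuous branch on the union of $\cT$ with any finite set of sticks of $\xi$
that meet $D(1,L)$, and this union contains no circuit around the origin. So on
$\cG(\mathbf s)$ the soup $\xi\cup\mathbf s$ satisfies $A(0;1,L)$.

\smallskip\noindent\textbf{Conclusion.}
A soup $\xi$ contains at most one skeleton $\mathbf s$ such that
$\xi\setminus\mathbf s\in\cG(\mathbf s)$. Indeed, $\mathbf s$ must consist of
all the long sticks of $\xi$ that meet $D(1,L)$, in order of increasing radius.
The multivariate Mecke formula, \eqref{eq:mass} and~\eqref{eq:good} therefore
give
\[
p(1/L)\ge\int_{\text{skeletons}}\PP(\cG(\mathbf s))\,
(u\mu)^{k+1}(\mathrm d\mathbf s)
\ge L^{-1+\lambda_H-CuH^{-1}\log H-o(u)+o_L(1)} .
\]
Hence
\[
\liminf_{u\to0}\frac{1-\chi}{u}\ge\frac{16}{\pi}\Bigl(1-\frac3H\Bigr)
-C\,\frac{\log H}{H},
\]
and we let $H\to\infty$.
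\end{proof}

Propositions~\ref{prop:onearm} and~\ref{prop:lower} prove
Theorem~\ref{teo:small}. The 2-arm event implies the covered 1-arm event, so
they also show that the covered 1-arm exponent is $1-16u/\pi+o(u)$.

\end{document}
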